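\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\QP}{(\mathsf{Q}\rightarrow\mathsf{P})}
\newcommand{\LH}{\mathsf{LH}}
\newcommand{\DD}{\mathsf{D}^2_2}
\newcommand{\SRT}{\mathsf{SRT}^2_2}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\Th}{\operatorname{Th}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Reduction Games, Definable Strategies,\\ and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dzhafarov, Hirschfeldt, and Reitzes showed that if $\RCA$ proves an implication between $\Pi^1_2$ principles, then Player 2 wins a modified form of the Hirschfeldt--Jockusch reduction game in a bounded number of moves. They left open whether this holds for the original game. We show that it does, and that for both games, over any base theory at all, a winning strategy for Player 2 can be replaced by one of bounded length. In the original game over $\RCA$, the least possible length is always attained by an arithmetically definable strategy. A derivation of height $h$ and cut rank $r\geq1$ yields a bound that is a tower of $r$ twos topped by $h$, and this bound is optimal up to an additive constant in $h$. On the other hand, the length of the original game is not bounded by any function of the length of the modified one.

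We also answer a further question of the same authors, by showing that $\SRT$ is generalized Weihrauch reducible to $\DD$ over $\RCA$.
\end{abstract}

\section{Introduction}

When one theorem implies another over $\RCA$, we can ask how many times the first must be applied to obtain the second. Hirschfeldt and Jockusch~\cite{HJ} made this question precise by means of a game. (For background in reverse mathematics, see~\cite{Simpson}.) Their game compares \emph{$\Pi^1_2$-problems}, that is, sentences
\[
\PP \equiv \forall X\,[\Theta_{\PP}(X) \rightarrow \exists Y\,\Psi_{\PP}(X,Y)]
\]
with $\Theta_{\PP}$ and $\Psi_{\PP}$ arithmetic. Throughout, $\PP$ and $\QQ$ are such problems.

Let $L_1$ and $L_2$ be the languages of first- and second-order arithmetic. Over an $L_1$-structure $M$, a set $X$ satisfying $\Theta_{\PP}(X)$ is an \emph{instance} of $\PP$, and a set $Y$ satisfying $\Psi_{\PP}(X,Y)$ is a \emph{solution} to $X$. We write $M[X_0,\ldots,X_k]$ for $M$ together with the sets that are $\Delta^0_1$-definable from $X_0,\ldots,X_k$ and number parameters. This structure is \emph{consistent with} a set $\Gamma$ of $L_2$-sentences if it is contained in a model of $\Gamma$ with first-order part $M$.

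\begin{defn}[\cite{HJ,DHR}]
\label{gamedef}
In the \emph{reduction game} $G^\Gamma\QP$, Player 1 opens with a countable $L_1$-structure $M$ and an instance $X_0$ of $\PP$. Once Player 1 has played $X_0,\ldots,X_k$, the sets in $M[X_0,\ldots,X_k]$ are \emph{available}. Player 2 plays an available set, which must be either a solution to $X_0$, in which case Player 2 wins, or an instance of $\QQ$, which we call a \emph{query}. Player 1 must answer a query with a solution $X_{k+1}$, and must keep $M[X_0,\ldots,X_k]$ consistent with $\Gamma$ for every $k$. A player without a legal move loses, and infinite runs are won by Player 1.

In the \emph{modified reduction game} $\widehat G^\Gamma\QP$, Player 1 must also name at the outset a model $(M,S)$ of $\Gamma$ and $\Delta^0_1$-comprehension, and must choose every $X_k$ from $S$. In the \emph{standard game} $G\QP$, we have $M=\omega$ and there is no consistency requirement.
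\end{defn}

Say that Player 2 \emph{wins with $n$ queries} if it has a winning strategy that never makes more than $n$ queries, and so ends the game within $n+1$ moves. Let $q^\Gamma\QP$ and $\widehat q^{\,\Gamma}\QP$ be the least such $n$ for the original and the modified game, respectively, or $\infty$ if there is none. The modification only restricts Player 1, so $\widehat q^{\,\Gamma}\leq q^\Gamma$.

Our starting point is the following result of Dzhafarov, Hirschfeldt, and Reitzes. Its first part is due to Hirschfeldt and Jockusch in the case of the original game over $\RCA$.

\begin{thm}[{\cite[Proposition 2.4 and Theorem 3.1]{DHR}}]
\label{dhr}
Let $\Gamma$ be a consistent theory consisting of $\Delta^0_1$-comprehension and $\Pi^1_1$ sentences.
\begin{enumerate}[\rm (1)]
\item If $\Gamma\vdash\QQ\rightarrow\PP$ then Player 2 has a winning strategy for both games over $\Gamma$. Otherwise, Player 1 has one for both.
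\item If $\Gamma\vdash\QQ\rightarrow\PP$, and $\Gamma$ proves the existence of a universal $\Sigma^0_1$ formula, then $\widehat q^{\,\Gamma}\QP$ is finite.
\end{enumerate}
\end{thm}

Part (2) extends a theorem about $\mathsf{ACA}_0$ recorded by Wang~\cite{Wang}. Montalb\'an and Shore~\cite{MS} extended that theorem in another direction, and Suzuki and Yokoyama~\cite{SY} obtained an analog for $\Pi^1_1$-$\mathsf{CA}_0$ and the hyperjump.

It is left open in~\cite{DHR} whether part (2) holds for the original game, even when $\Gamma=\RCA$, and how far it extends to other base theories. A bound for the original game is obtained there under the assumption that Player 2 has an arithmetically definable winning strategy. No estimate of the bound is given for either game. We settle all of these points, beginning with a compactness theorem that has no hypothesis on $\Gamma$.

\begin{thm}
\label{introcompact}
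Let $\Gamma$ be any set of $L_2$-sentences. In each of $G^\Gamma\QP$ and $\widehat G^\Gamma\QP$, either Player 1 has a winning strategy, or there is an $n$ such that Player 2 wins with $n$ queries.
\end{thm}

Combined with part (1) of Theorem~\ref{dhr}, this result gives part (2) for the original game, without the assumption of a universal formula. It also holds for the game proposed in~\cite[Remark 2.5]{DHR} for theories such as $\mathsf{WKL}_0$, and yields a version of Theorem~\ref{dhr} for every $\Pi^1_2$-axiomatized base theory. We prove these facts in Section~\ref{compactsec}.

Our main theorem says much more about the strategy and the bound. We state it here for $\RCA$, and prove more general versions in Sections~\ref{arithsec} and~\ref{cutsec}. Let $2_0(h)=h$ and $2_{r+1}(h)=2^{2_r(h)}$. Derivations are in Tait's sequent calculus, and arithmetic formulas count as having rank $0$.

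\begin{thm}
\label{main}
Suppose that $\RCA\vdash\QQ\rightarrow\PP$. Then $n=q^{\RCA}\QP$ is finite, and the following hold.
\begin{enumerate}[\rm (1)]
\item Some arithmetic strategy wins $G^{\RCA}\QP$ with $n$ queries.
\item If $\QQ\rightarrow\PP$ has a derivation from $\RCA$ of height $h$ and cut rank $r$, then $n\leq 2_r(h)$.
\end{enumerate}
For each $r\geq1$ there is a constant $c_r$ such that, for every $h\geq c_r$, some implication derivable from $\RCA$ with height at most $h$ and cut rank at most $r$ requires $2_r(h-c_r)$ queries, even in the standard game.
\end{thm}

The strongest form of Theorem~\ref{introcompact} one might hope for is that the two games always need the same number of queries. In Section~\ref{gapsec} we show that this fails as badly as possible.

\begin{thm}
\label{gap}
There is a $\Pi^1_2$-problem $\QQ$, and for all $1\leq m\leq n$ a $\Pi^1_2$-problem $\PP_{m,n}$, all true in $(\omega,\mathcal P(\omega))$, such that
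\[
\widehat q^{\,\Gamma}(\QQ\rightarrow\PP_{m,n})=m
\quad\text{and}\quad
q^\Gamma(\QQ\rightarrow\PP_{m,n})=n
\]
for every extension $\Gamma$ of $\RCA$ that is true in $(\omega,\mathcal P(\omega))$.
\end{thm}

Over such a $\Gamma$, the two numbers clearly vanish together, so $(0,0)$ is the only other possible pair of finite values. The source of the difference is definability: we will see that $q^\Gamma$ is exactly the number of queries needed by an \emph{arithmetic} strategy in the modified game.

Finally, in Section~\ref{lhsec} we turn to computable strategies, and answer both parts of~\cite[Question 6.7]{DHR}, concerning $\SRT$ and $\DD$, in the affirmative.

\section{Reduction games and compactness}
\label{compactsec}

We treat a third game along with the two above. The \emph{submodel game} $\widetilde G^\Gamma\QP$ is like $G^\Gamma\QP$, except that together with $X_k$, Player 1 plays a family $S_k\supseteq S_{k-1}\cup\{X_k\}$ such that $(M,S_k)\vDash\Gamma$, and the available sets are the elements of $S_k$. (Here $S_{-1}=\emptyset$.) This is the game of~\cite[Remark 2.5]{DHR}, with the submodels taken to be nested, and without the requirement that they lie in a model named in advance.

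The following result includes Theorem~\ref{introcompact}. As in~\cite[Theorem 3.4]{DHR}, we apply compactness to a theory describing a strategy for Player 1. The difference is that each position carries its own model of $\Gamma$.

\begin{thm}
\label{compact}
Let $\Gamma$ be any set of $L_2$-sentences, and consider any one of $G^\Gamma\QP$, $\widehat G^\Gamma\QP$, and $\widetilde G^\Gamma\QP$.
\begin{enumerate}[\rm (1)]
\item Either Player 2 wins with $n$ queries for some $n$, or Player 1 has a winning strategy in which it plays only countable structures.
\item If Player 2 wins with $n$ queries, then it also wins the corresponding game over some finite subset of $\Gamma$ with $n$ queries.
\end{enumerate}
\end{thm}

\begin{proof}
Add to $L_2$ a third sort, of \emph{positions}. Add also a position constant $p_0$, predicates ``$p$ has depth $k$'' for $k\in\omega$, a function $p\mapsto p^-$ on positions, a function $p\mapsto X(p)$ from positions to sets, and a relation ``$Z\in S_p$''. For $p$ of depth $k$ and $j\leq k$, let $X_j(p)$ be the result of applying $p\mapsto p^-$ exactly $k-j$ times and then applying $X$. Say that a set is available at $p$ if it is $\Delta^0_1$-definable from $X_0(p),\ldots,X_k(p)$, or, in the case of $\widetilde G$, if it is in $S_p$. Consider the following axioms.
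\begin{itemize}
\item[(a)] The sets satisfy extensionality and $\Delta^0_1$-comprehension, $p_0$ has depth $0$, and $X(p_0)$ is an instance of $\PP$.
\item[(b$_k$)] If $p$ has depth $k$, then the numbers together with $S_p$ satisfy $\Gamma$, and $X(p)\in S_p$. Every set available at $p$ is in $S_p$ and is not a solution to $X_0(p)$. In the case of $\widehat G$, the family $S_p$ also satisfies $\Delta^0_1$-comprehension.
\item[(c$_k$)] If $p$ has depth $k$ and $Y$ is an instance of $\QQ$ available at $p$, then there is a $p'$ of depth $k+1$ such that $(p')^-=p$ and $X(p')$ is a solution to $Y$. In the case of $\widehat G$ we also require that $S_{p'}=S_p$, and in the case of $\widetilde G$ that $S_{p'}\supseteq S_p$.
\end{itemize}
Availability occurs only as a hypothesis, so these are first-order schemes, with instances indexed by the sentences of $\Gamma$ and by pairs of $\Sigma^0_1$ formulas. Let $A_n$ consist of (a), the (b$_k$) for $k\leq n$, and the (c$_k$) for $k<n$. We claim that $A_n$ is satisfiable if and only if Player 2 does not win with $n$ queries.

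Suppose that Player 2 does not win with $n$ queries. Games of finite length are determined, so Player 1 has a strategy that answers the first $n$ queries and does not make a solution to $X_0$ available on any of its first $n+1$ moves. Let $M$ be the structure it opens with. Interpret the numbers by $M$, the sets by all subsets of $M$, and the positions by the partial runs that follow this strategy, end with a move of Player 1, and contain at most $n$ queries. The depth of $p$ is its number of queries, $p^-$ is the preceding position (with $p_0^-=p_0$), and $X(p)$ is the last set played. For $\widehat G$ and $\widetilde G$, let $S_p$ be the family supplied by Player 1. For $G$, choose any family witnessing that the position is consistent with $\Gamma$. The result is a model of $A_n$.

Conversely, take a countable model of $A_n$, with number sort $M$, and identify its sets with subsets of $M$. By (a), every available set belongs to the set sort. Player 1 opens with $M$ and $X(p_0)$, and answers each query by moving from its current position $p$ to a $p'$ given by (c$_k$) and playing $X(p')$. It plays the families $S_p$ where the rules call for them. By (b$_k$), its first $n+1$ moves are legal and do not make a solution to $X_0$ available. This proves the claim.

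If Player 2 does not win with $n$ queries for any $n$, then $\bigcup_n A_n$ has a countable model by compactness. The strategy just described can then be followed forever, which proves (1). If Player 2 wins with $n$ queries, then some finite subset of $A_n$ is unsatisfiable. This subset involves only finitely many sentences of $\Gamma$, so (2) follows from the claim.
\end{proof}

The next corollary applies, for instance, to $\mathsf{WKL}_0$, $\mathsf{ACA}_0$, and $\mathsf{ATR}_0$.

\begin{cor}
Let $\Gamma$ be a set of $\Pi^1_2$ sentences. If $\Gamma\vdash\QQ\rightarrow\PP$ then Player 2 wins $\widetilde G^\Gamma\QP$ with $n$ queries for some $n$. Otherwise, Player 1 has a winning strategy.
\end{cor}

\begin{proof}
If $\Gamma+\QQ+\neg\PP$ has a countable model $(M,S)$, then Player 1 wins by choosing an $X_0$ with no solution in $S$ and letting every $S_k$ be $S$.

Now suppose that there is no $n$ as in the statement. Then Player 1 has a winning strategy in which each $S_k$ is countable. If $S_0$ contains no instance of $\QQ$, then $(M,S_0)\vDash\Gamma+\QQ+\neg\PP$. Otherwise, by dovetailing, Player 2 can query every instance of $\QQ$ in $\bigcup_k S_k$. This union then satisfies $\QQ$ and contains no solution to $X_0$. It satisfies $\Gamma$ because $\Pi^1_2$ sentences are preserved under unions of chains with a fixed first-order part. In either case, $\Gamma\nvdash\QQ\rightarrow\PP$.
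\end{proof}

Both strategies also work if Player 1 must name an ambient model of $\Gamma$ in advance, as in~\cite{DHR}.

\section{Arithmetic winning strategies}
\label{arithsec}

In this section and the next, $\Gamma$ is any consistent theory that proves $\RCA^*$, the variant of $\RCA$ with only $\Sigma^0_0$-induction and the totality of exponentiation in place of $\Sigma^0_1$-induction. This assumption provides the usual coding. Using a universal $\Sigma^0_1$ formula, we write $\Phi_e^X$ for the set with $\Delta^0_1$ index $e$ relative to $X$, when $e$ is such an index. Let $\bar X_k=X_0\oplus\cdots\oplus X_k$. If $M[X_0,\ldots,X_k]$ is consistent with $\Gamma$, then its sets are the $\Phi_e^{\bar X_k}$ for $e\in M$, and it satisfies the theory $\Gamma^-$ consisting of $\Delta^0_1$-comprehension and all $\Pi^1_1$ theorems of $\Gamma$.

Following~\cite[Definition 3.5]{DHR}, an arithmetic formula $\Lambda(X,k,e)$ determines an \emph{arithmetic strategy}: after $X_0,\ldots,X_k$, play $\Phi_e^{\bar X_k}$ for any $e$ such that $\Lambda(\bar X_k,k,e)$. For this strategy to win, we require that there always be such an $e$, and that it not matter which one is chosen.

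\begin{defn}
A \emph{$\Lambda$-history of length $k$} consists of sets $X_0,\ldots,X_k$ and numbers $e_0,\ldots,e_{k-1}$ such that $X_0$ is an instance of $\PP$ and, for each $j<k$, the formula $\Lambda(\bar X_j,j,e_j)$ holds, $\Phi_{e_j}^{\bar X_j}$ is an instance of $\QQ$ and not a solution to $X_0$, and $X_{j+1}$ is a solution to this instance.

The history is \emph{$n$-good} if some $e$ satisfies $\Lambda(\bar X_k,k,e)$, and for every such $e$, either $\Phi_e^{\bar X_k}$ is a solution to $X_0$, or $k<n$ and $\Phi_e^{\bar X_k}$ is an instance of $\QQ$.

We say that $\Lambda$ \emph{wins a game with $n$ queries} if every $\Lambda$-history of length at most $n$ that can occur in that game is $n$-good. Let $W_{\Lambda,n}$ be the $\Pi^1_1$ sentence stating that all $\Lambda$-histories of length at most $n$ are $n$-good.
\end{defn}

\begin{thm}
\label{arith}
For each $n$, the following are equivalent.
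\begin{enumerate}[\rm (1)]
\item Player 2 wins $G^\Gamma\QP$ with $n$ queries.
\item Some arithmetic strategy wins $G^\Gamma\QP$ with $n$ queries.
\item Some arithmetic strategy wins $\widehat G^\Gamma\QP$ with $n$ queries.
\item There is an arithmetic $\Lambda$ such that $\Gamma\vdash W_{\Lambda,n}$.
\end{enumerate}
\end{thm}

The equivalence of the last three conditions is essentially \cite[Proposition 3.8]{DHR}. The new part is that (1) implies them. For this we use the following standard facts, due to Barwise and Schlipf~\cite{BS} and Ressayre~\cite{Ressayre}; see also~\cite[Chapter 15]{Kaye}. Note that recursive saturation is preserved when we name an element or pass to a reduct.

\begin{lem}
\label{resp}
Every consistent theory in a finite language has a countable recursively saturated model. Let $\mathcal A$ be a countable recursively saturated structure in a finite language, and let $T$ be a c.e.\ theory in a finite extension of that language. If $T+\Th(\mathcal A)$ is consistent, then $\mathcal A$ has a recursively saturated expansion satisfying $T$.
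\end{lem}

\begin{proof}[Proof of Theorem~\ref{arith}]
In both games, the $\Lambda$-histories that can occur are those lying in a model of $\Gamma$ with countable first-order part. So (2), (3), and (4) are equivalent, and they clearly imply (1).

Assume (1). By Theorem~\ref{compact}(2), it holds for $\RCA^*$ together with finitely many sentences of $\Gamma$, and it suffices to prove (4) for that theory. Thus we may assume that $\Gamma$ is computable.

Let $L^k$ be $L_1$ with unary predicates $X_0,\ldots,X_k$. Let $B_k$ consist of the $L^k$-sentences whose universal closures, as $L_2$-sentences, are provable in $\Gamma$, together with the sentence ``no $\Phi_e^{\bar X_k}$ is a solution to $X_0$''. Let $I_k(e)$ be the $L^k$-formula ``$\Phi_e^{\bar X_k}$ is an instance of $\QQ$'', and let $R_k(e)$ be the $L^{k+1}$-formula ``$X_{k+1}$ is a solution to $\Phi_e^{\bar X_k}$''. Define c.e.\ theories $T_n,\ldots,T_0$ by downward recursion. Let $T_n=B_n$, and for $k<n$ let
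\begin{align*}
U_k&=\{\theta(e)\in L^k : T_{k+1}\vdash\forall e\,[R_k(e)\rightarrow\theta(e)]\},\\
T_k&=B_k\cup\{\forall e\,[I_k(e)\rightarrow\theta(e)] : \theta\in U_k\}.
\end{align*}

\emph{Claim.} If $\mathcal A=(M,X_0,\ldots,X_k)$ is a countable recursively saturated model of $T_k$, then $M[X_0,\ldots,X_k]$ is consistent with $\Gamma$, and from this position Player 2 cannot force a win with $n-k$ further queries.

\smallskip
Since $\mathcal A\vDash B_k$, the theory $\Gamma+\Th(\mathcal A)$ is consistent, where the $X_j$ are read as set constants. The sets of a countable model of this theory can be listed as the rows of a binary relation on its numbers. So $\Th(\mathcal A)$ is consistent with the computable theory stating that the rows of a new binary relation form a model of $\Gamma$ containing each $X_j$. By Lemma~\ref{resp}, $\mathcal A$ can be expanded by such a relation. Hence $M[X_0,\ldots,X_k]$ is consistent with $\Gamma$. By $B_k$, it contains no solution to $X_0$. This proves the claim for $k=n$.

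Let $k<n$, assume the claim for $k+1$, and suppose that Player 2 queries $\Phi_e^{\bar X_k}$. Then $\mathcal A\vDash\theta(e)$ for all $\theta\in U_k$, which means that $T_{k+1}+R_k(e)$ is consistent with $\Th(\mathcal A,e)$. By Lemma~\ref{resp}, there is an $X_{k+1}$ such that $(\mathcal A,X_{k+1})$ is a recursively saturated model of $T_{k+1}+R_k(e)$. By the claim for $k+1$, this set is a legal answer, after which Player 2 cannot force a win with $n-k-1$ further queries. The claim follows.

\smallskip
By (1), the claim, and Lemma~\ref{resp}, the theory $T_0+\Theta_{\PP}(X_0)$ is inconsistent. Each $U_k$ is closed under finite conjunctions, so by compactness we can successively choose $\theta_0\in U_0,\ldots,\theta_{n-1}\in U_{n-1}$ with the following property. Let $C_k$ be $\forall e\,[I_k(e)\rightarrow\theta_k(e)]$ for $k<n$, and let $C_n$ be $0=0$. Then
\begin{align}
B_0+C_0&\vdash\neg\Theta_{\PP}(X_0),\label{first}\\
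B_{k+1}+C_{k+1}&\vdash\forall e\,[R_k(e)\rightarrow\theta_k(e)]\quad\text{for }k<n.\label{next}
\end{align}
Let $\Lambda$ describe the following strategy. If a solution to $X_0$ is available, play any such solution. Otherwise, play $\Phi_e^{\bar X_k}$ for any $e$ satisfying $I_k(e)\wedge\neg\theta_k(e)$.

Consider a $\Lambda$-history of length $k\leq n$ in $G^\Gamma\QP$ at the end of which no solution is available. Then $B_k$ holds. We see that $C_k$ fails, by (\ref{first}) if $k=0$, and otherwise by (\ref{next}), since the last index played satisfies $R_{k-1}$ but not $\theta_{k-1}$. Hence $k<n$, and some $e$ satisfies $I_k(e)\wedge\neg\theta_k(e)$. Thus every $\Lambda$-history of length at most $n$ in this game is $n$-good.
\end{proof}

We can now say which player wins the original game over any of our theories, whether or not it is axiomatized as in Theorem~\ref{dhr}.

\begin{cor}
\label{pi11}
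We have $q^\Gamma\QP=q^{\Gamma^-}\QP$, and this number is finite if and only if $\Gamma^-\vdash\QQ\rightarrow\PP$.
\end{cor}

\begin{proof}
The theories $\Gamma$ and $\Gamma^-$ prove the same sentences $W_{\Lambda,n}$, which gives the equality. Now apply Theorems~\ref{dhr}(1) and~\ref{compact} to $\Gamma^-$.
\end{proof}

We also obtain an exact form of~\cite[Corollary 3.2]{DHR}, which gave a bounded win in the standard game as a necessary condition for provability.

\begin{cor}
\label{truecor}
Let $\Gamma$ be $\RCA$ plus all $\Pi^1_1$ sentences true in $(\omega,\mathcal P(\omega))$. Then $\Gamma\vdash\QQ\rightarrow\PP$ if and only if, for some $n$, an arithmetic strategy wins the standard game $G\QP$ with $n$ queries.
\end{cor}

\begin{proof}
By Corollary~\ref{pi11} and Theorem~\ref{arith}, $\Gamma\vdash\QQ\rightarrow\PP$ if and only if $\Gamma$ proves some $W_{\Lambda,n}$. This happens if and only if some $W_{\Lambda,n}$ is true.
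\end{proof}

\section{Reduction games and cut elimination}
\label{cutsec}

We now complete the proof of Theorem~\ref{main}. Reading a strategy off a cut-free proof is a familiar idea, which underlies the Student--Teacher games of Kraj\'{\i}\v{c}ek, Pudl\'ak, and Takeuti~\cite{KPT}; see Buss and Pudl\'ak~\cite{BP} for a recent study. Here Player 2 can evaluate arithmetic formulas by itself, so cuts on such formulas need not be removed.

We use Tait's one-sided calculus~\cite{Sch}, for two-sorted logic. Formulas are in negation normal form, and sequents are finite sets of formulas, read disjunctively. The initial sequents are those containing an atomic formula and its negation. The rules are cut and the introduction rules for $\wedge$, $\vee$, $\forall$, and $\exists$. The \emph{height} of a derivation is the greatest number of inferences on a branch. An arithmetic formula has \emph{rank} $0$, and any other formula has rank one more than the greatest rank of its immediate subformulas. The \emph{cut rank} of a derivation is the greatest rank of a cut formula in it, or $0$ if it has no cuts. A \emph{derivation of $\QQ\rightarrow\PP$ from} a theory is a derivation of a sequent
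\[
\neg\gamma_1,\ldots,\neg\gamma_s,\ \neg\QQ,\ \PP,
\]
where each $\gamma_i$ is an axiom of the theory or an equality axiom.

Weakening, substitution of terms, and inversion of $\forall$, $\wedge$, and $\vee$ increase neither height nor cut rank. Suppose that a cut on a formula of rank $\rho\geq1$ joins derivations of heights $a$ and $b$ and cut rank less than $\rho$. The usual reduction lemma~\cite[Section 2]{Sch} replaces it by cuts on instances of immediate subformulas, giving a derivation of height at most $a+b$. So a positive cut rank can be lowered by one at the cost of passing from height $h$ to height $2^h$. Iterating, we obtain the following.

\begin{lem}
\label{cutlem}
A sequent with a derivation of height $h$ and cut rank $r$ has a derivation of height at most $2_r(h)$ in which all cut formulas are arithmetic.
\end{lem}

The next theorem gives part (2) of Theorem~\ref{main}, since the axioms of $\RCA$ belong to $\Gamma^-$ when $\Gamma=\RCA$.

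\begin{thm}
\label{upper}
If $\QQ\rightarrow\PP$ has a derivation from $\Gamma^-$ of height $h$ and cut rank $r$, then $q^\Gamma\QP\leq2_r(h)$.
\end{thm}

\begin{proof}
By Lemma~\ref{cutlem} and inversion, there is a derivation of
\[
\neg\gamma_1,\ldots,\neg\gamma_s,\ \neg\QQ,\ \neg\Theta_{\PP}(V),\ \exists Y\,\Psi_{\PP}(V,Y)
\]
of height at most $2_r(h)$ with only arithmetic cuts. The negation of a $\Pi^1_1$ axiom has the form $\exists\vec v\,\alpha$. The negation of $\QQ$ or of a comprehension axiom has the form $\exists\vec v\,(\alpha\wedge\forall Y\,\neg\beta)$. Here $\alpha$ and $\beta$ are arithmetic, and $\vec v$ may include variables of both sorts.

Whenever a solution to $X_0$ is available, Player 2 plays it. Until then, it climbs the derivation from the root, maintaining an assignment of numbers and available sets to the free variables of the current sequent. It ensures that every formula of that sequent is of one of the following kinds.
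\begin{enumerate}[\rm (i)]
\item A false arithmetic formula.
\item The formula $\exists Y\,\Psi_{\PP}(V,Y)$, with $X_0$ assigned to $V$.
\item A nonarithmetic formula obtained from some $\neg\gamma_i$ or from $\neg\QQ$ by instantiating zero or more of the initial existential quantifiers.
\item A formula $\forall Y\,\neg\beta$, with $\beta$ arithmetic, such that either some available set satisfies $\beta$, or the sets satisfying $\beta$ are the solutions to some available instance of $\QQ$.
\end{enumerate}
This holds at the root when $X_0$ is assigned to $V$. Formulas keep their kinds as more sets become available. To move up one inference, Player 2 first assigns $0$ or $\emptyset$ to any new free variables other than an eigenvariable. It then acts according to the inference.

If the inference is a cut, or its principal formula is of kind (i), then Player 2 chooses a premise whose new formula is false. For a universal number quantifier, it does so by assigning a counterexample to the eigenvariable.

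If the principal formula is of kind (ii), then the new formula is false, because no solution to $X_0$ is available.

Suppose that the principal formula is of kind (iii). If the inference introduces $\exists$, then the new formula is either of kind (iii) or arithmetic. In the latter case it comes from the negation of a $\Pi^1_1$ theorem of $\Gamma$, and so is false. Otherwise, the principal formula is $\alpha\wedge\forall Y\,\neg\beta$. If $\alpha$ is false, then Player 2 moves to the premise containing $\alpha$. If $\alpha$ is true, then it moves to the other premise. The new formula there is of kind (iv), since the available sets satisfy $\Delta^0_1$-comprehension.

If the principal formula is of kind (iv), then Player 2 assigns to the eigenvariable a set satisfying $\beta$, making one query to obtain such a set if necessary. The new formula is then of kind (i).

An initial sequent contains a true arithmetic formula, so Player 2 never reaches one. Hence the climb is cut short, either because a solution becomes available or because Player 1 cannot answer. Each step uses at most one query, so Player 2 wins with $2_r(h)$ queries.
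\end{proof}

For the lower bound we use the method of shortening cuts, which goes back to Gentzen and Solovay. See Pudl\'ak~\cite{Pudlak} for an account, and Buss~\cite{Buss} for its use in proving sharp lower bounds for cut elimination.

Let $\TJ$ be the problem $\forall X\,\exists Y\,(Y=X')$. Write $Y^{[j]}$ for the $j$th column of $Y$. Let $H(x,X,Y)$ be the arithmetic formula stating that $Y^{[0]}=X$, that $Y^{[j+1]}=(Y^{[j]})'$ for all $j<x$, and that all later columns are empty.

\begin{thm}
\label{lower}
For each $r\geq1$ there is a $c_r$ with the following property. For every $m$, there is a $\Pi^1_2$-problem $\PP$ such that $\TJ\rightarrow\PP$ has a derivation from $\RCA$ of height at most $m+c_r$ and cut rank at most $r$, while Player 2 needs at least $2_r(m)$ queries to win $G(\TJ\rightarrow\PP)$.
\end{thm}

\begin{proof}
We define formulas $J_k(x)$, with a free set variable $X$, each consisting of $k+1$ alternating set quantifiers followed by an arithmetic formula. Thus $J_k$ has rank $k+1$. Let $J_0(x)$ be $\exists Y\,H(x,X,Y)$. Given $J_k$, consider
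\[
\forall y\,\forall z\,[z=y+2^x\wedge J_k(y)\rightarrow J_k(z)].
\]
The part in brackets is a disjunction of a $\Sigma^1_{k+1}$ formula and a $\Pi^1_{k+1}$ formula. So the whole formula has a prenex form with $k+2$ alternating blocks of quantifiers in front of an arithmetic matrix, the first block being universal and containing $y$ and $z$. Coding each block as a single set gives a formula $J_{k+1}(x)$ of the required form, equivalent to the displayed one over $\RCA$.

By induction on $k$, the theory $\RCA+\TJ$ proves $J_k(0)$ and $J_k(x)\rightarrow J_k(x+1)$. For $k=0$ this follows from $\TJ$. The formula $J_{k+1}(0)$ says that $J_k$ is closed under successor, and $J_{k+1}(x+1)$ follows by applying $J_{k+1}(x)$ twice. Taking $y=0$, the theory also proves $J_{k+1}(x)\rightarrow J_k(2^x)$.

Now fix $k=r-1$, and let $K(x)$ be $\exists Y\,\forall z\,[z=2_k(x)\rightarrow H(z,X,Y)]$. Then $\RCA+\TJ$ proves $J_k(x)\rightarrow K(x)$. By the completeness of the cut-free calculus, there are a number $c$ and a finite set $\Delta$, consisting of $\neg\TJ$ and negations of axioms, such that the sequents
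\[
\Delta,\ J_k(0)\qquad\quad \Delta,\ \neg J_k(x),\ J_k(x+1)\qquad\quad \Delta,\ \neg J_k(x),\ K(x)
\]
have cut-free derivations of height at most $c$.

Let $t_0(x)$ be the term $x+1$, and let $t_{m+1}(x)=t_m(t_m(x))$. Then the sequent $\Delta,\neg J_k(x),J_k(t_m(x))$ has a derivation of height at most $c+m$ and cut rank at most $r$. Indeed, to pass from $m$ to $m+1$, we cut the derivation against a copy of itself in which $t_m(x)$ is substituted for $x$. Substituting $0$ for $x$ and making two more cuts, we derive $\Delta,K(t_m(0))$. Two further inferences yield $\Delta,\PP$, where
\[
\PP\equiv\forall X\,[0=0\rightarrow K(t_m(0))].
\]
So we can take $c_r=c+4$.

The value of $t_m(0)$ is $2^m$, and $2_k(2^m)=2_r(m)$. Thus in the standard game, any solution to the instance $\emptyset$ of $\PP$ computes $\emptyset^{(2_r(m))}$. After $j$ queries to $\TJ$, every available set is computable from $\emptyset^{(j)}$.
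\end{proof}

Player 1 can always open with $(\omega,\mathcal P(\omega))$, so this lower bound holds for both games over $\RCA$.

\section{Comparing the two games}
\label{gapsec}

In the modified game, Player 2 can inspect the model $S$ and go straight to the right query. In the original game, Theorem~\ref{arith} shows that it can do no better than an arithmetic strategy. We prove Theorem~\ref{gap} by making the right query too large for such a strategy to find quickly.

\begin{proof}[Proof of Theorem~\ref{gap}]
Call $Y$ a \emph{$k$-hierarchy} if $H(k,\emptyset,Y)$ holds. By $\Pi^0_1$-induction, $\RCA$ proves that a $k$-hierarchy and an $l$-hierarchy agree on all columns up to $\min(k,l)$. Let $\{d\}^A$ be the $d$th partial $A$-computable function. Let $b(A,t)$ be the least $b>t$ such that $\{d\}^A(x,t)<b$ for all $d,x\leq t$ for which this computation converges. This number exists in $\RCA$, by strong $\Sigma^0_1$-bounding and the least number principle for $\Pi^0_1$ formulas.

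The instances of both $\QQ$ and $\PP_{m,n}$ are all pairs $(k,X)$ of a number and a set. A solution for $\QQ$ consists of a $k$-hierarchy and $X'$. A solution for $\PP_{m,n}$ consists of the jumps $X',\ldots,X^{(m)}$, numbers $k=k_0<\cdots<k_{n-1}$, and a $k_{n-1}$-hierarchy $Y$ such that
\[
k_{j+1}=b(Y^{[k_j]},k_j)\quad\text{for all }j<n-1.
\]
In $(\omega,\mathcal P(\omega))$, every instance of either problem has a unique solution.

\smallskip
\emph{Upper bounds.} Suppose that Player 1 opens with $(k,X)$. In the original game, Player 2 queries $(k_j,X^{(j)})$ for $j=0,\ldots,n-1$. Each answer provides the next jump of $X$ and determines the next $k_j$. Since $m\leq n$, a solution is available after these $n$ queries.

In the modified game, Player 2 defines $k_0,k_1,\ldots$ from the hierarchies in $S$, for as long as they exist. If $S$ has no $k_j$-hierarchy for some $j<n$, then Player 2 wins by querying $(k_j,\emptyset)$. Otherwise, it wins by querying $(k_{n-1},X^{(j)})$ for $j=0,\ldots,m-1$.

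\smallskip
\emph{The lower bound for the modified game.} Let Player 1 open with $(\omega,\mathcal P(\omega))$ and the instance $(0,X)$, where $X=\emptyset^{(\omega)}$. Every hierarchy is $X$-computable, so after $j$ queries every available set is $X^{(j)}$-computable. Hence $m$ queries are needed.

\smallskip
\emph{The lower bound for the original game.} Suppose that Player 2 wins with $n-1$ queries. By Theorem~\ref{arith}, $\Gamma$ proves some $W_{\Lambda,n-1}$, so $\Lambda$ wins the standard game with $n-1$ queries. Fix $c\geq1$ such that $\Lambda(Z,j,e)$ is uniformly decidable from $Z^{(c)}$.

For each $k$, consider the run of the standard game in which Player 1 opens with $(k,\emptyset)$ and Player 2 always uses the least index allowed by $\Lambda$. Let $l_j$ be the number in the $(j+1)$st query, if there is one. Let $N_0=0$ and $N_{j+1}=N_j+l_j+1$. Then $\bar X_j$ is computable from $\emptyset^{(N_j)}$, by an index that can be found effectively from $k$ and the indices Player 2 has played so far. An oracle for $\emptyset^{(t)}$, with $t\geq N_j+c$, can therefore simulate the run through its $(j+1)$st query. That is, there are indices $d_0,\ldots,d_{n-2}$, independent of $k$, such that
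\[
\{d_j\}^{\emptyset^{(t)}}(k,t)=N_{j+1}+c
\]
whenever the run has a $(j+1)$st query and $t\geq N_j+c$.

Choose $k\geq c,d_0,\ldots,d_{n-2}$, and let $k_0,\ldots,k_{n-1}$ be the numbers in the solution to $(k,\emptyset)$. We show by induction on $j\leq n-1$ that $X_j$ is played and $N_j+c\leq k_j$. This is clear for $j=0$. If it holds for $j$, then $N_j<k_{n-1}$, so $\bar X_j$ does not compute the solution. Hence, if $j<n-1$, there is another query, which Player 1 answers, and
\[
N_{j+1}+c=\{d_j\}^{\emptyset^{(k_j)}}(k,k_j)<b(\emptyset^{(k_j)},k_j)=k_{j+1}.
\]
Taking $j=n-1$, we see that no solution is available after $n-1$ queries, which is a contradiction.
\end{proof}

\begin{rem}
Let $\PP$ be obtained from the problems $\PP_{1,n}$ by making $n$ part of the instance. Then Player 2 wins the standard game $G\QP$ with one query. However, $q^\Gamma\QP\geq n$ for all $n$, so $\Gamma\nvdash\QQ\rightarrow\PP$ for the theory $\Gamma$ of Corollary~\ref{truecor}. Thus that corollary fails if the word ``arithmetic'' is removed.
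\end{rem}

\section{Limit-homogeneous sets}
\label{lhsec}

A coloring $c:[\mathbb N]^2\rightarrow2$ is \emph{stable} if $\lim_y c(x,y)$ exists for each $x$. A set $L$ is \emph{limit-homogeneous} for $c$ if $\lim_{y\in L}c(x,y)$ has the same value for all $x\in L$. The problem $\SRT$ asks for an infinite homogeneous set for a stable coloring, and $\DD$ asks for an infinite limit-homogeneous set. The problem $\LH$ is the restriction of $\SRT$ to colorings all of whose limits are $1$.

As in~\cite{DHR}, write $\PP\leq_{\mathrm{gW}}^{\RCA}\QQ$ if Player 2 wins $G^{\RCA}\QP$ by a computable strategy, that is, one given by Turing functionals with standard indices. Write $\PP\leq_{\mathrm W}^{\RCA}\QQ$ if such a strategy wins by making exactly one query. Question 6.7 of~\cite{DHR} asks whether $\SRT\leq_{\mathrm{gW}}^{\RCA}\DD$ and whether $\LH\leq_{\mathrm{gW}}^{\RCA}\DD$. The discussion there suggests that the answers might be negative.

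\begin{thm}
\label{lh}
We have $\LH\leq_{\mathrm W}^{\RCA}\DD$. Furthermore, $\SRT\leq_{\mathrm{gW}}^{\RCA}\DD$, by a strategy that makes two queries.
\end{thm}

Two queries are necessary, since $\SRT$ is not Weihrauch reducible to $\DD$ even over $\omega$~\cite{Dzh,BR}.

Chong, Lempp, and Yang~\cite{CLY}, building on work of Slaman~\cite{Slaman}, showed that a failure of $\mathsf B\Sigma^0_2$ yields a failure of $\DD$. The following lemma is a uniform version of their result. Its lists are the latest appearance records of automata theory~\cite{GH}. (For other uniform reductions related to $\mathsf B\Sigma^0_2$, see Cholak~\cite{Cholak}.) A \emph{listing} of a finite set enumerates it without repetition, and $\prec$ denotes the lexicographic order on listings.

\begin{lem}[$\RCA$]
\label{lar}
Let $F$ be a finite set, and let $d:[s_0,\infty)\rightarrow F$ take each value only boundedly often. Let $\pi_{s_0}$ be a listing of $F$, and obtain $\pi_{s+1}$ from $\pi_s$ by moving $d(s)$ to the end. For $s_0\leq x<y$, let $u(x,y)=1$ if $\pi_x\prec\pi_y$, and $u(x,y)=0$ otherwise. Then $u$ is stable and has no infinite limit-homogeneous set.
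\end{lem}

\begin{proof}
We first show that for each listing $\tau$ of $F$, either $\pi_s\prec\tau$ for all sufficiently large $s$, or $\tau\prec\pi_s$ for all sufficiently large $s$. Let $a$ be the last entry of $\tau$. From some stage on we have $d(s)\neq a$, so the position of $a$ in $\pi_s$ never increases. By the least number principle for $\Sigma^0_1$ formulas, this position is eventually constant, say equal to $j$. From then on, $d(s)$ always lies after $a$ in $\pi_s$. So the entries of $\pi_s$ up to and including position $j$ no longer change, and $j$ is not the last position. Thus $\pi_s(j)=a\neq\tau(j)$, and the comparison of $\pi_s$ with $\tau$ is settled by these entries.

Taking $\tau=\pi_x$ shows that $u$ is stable. Now let $L\subseteq[s_0,\infty)$ be infinite. By bounded $\Sigma^0_1$-comprehension, $\{\pi_x:x\in L\}$ exists as a finite set. Let $\pi_x$ and $\pi_z$, with $x,z\in L$, be its $\prec$-least and $\prec$-greatest elements. By the previous paragraph, $\pi_x\prec\pi_y\prec\pi_z$ for all sufficiently large $y\in L$. For such $y$ we have $u(x,y)=1$ and $u(z,y)=0$, so $L$ is not limit-homogeneous.
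\end{proof}

\begin{proof}[Proof of Theorem~\ref{lh}]
We argue in $\RCA$. Suppose that $c$ is a coloring for which there is an $i<2$ such that $\lim_y c(x,y)=i$ for all $x$. We compute an instance $u$ of $\DD$ from $c$, uniformly and without knowing $i$, so that $c$ and any solution to $u$ uniformly compute an infinite homogeneous set for $c$.

Let $t(0)=0$ and $t(s)=c(0,s)$ for $s>0$, so that $\lim_s t(s)=i$. For $j<2$, define $F_j$ by recursion, putting $s$ into $F_j$ if and only if $c(x,s)=j$ for all $x<s$ in $F_j$. Each $F_j$ is homogeneous and contains $0$, and hence $F_{1-i}$ is bounded. Call $s$ a \emph{reset stage} if $s\in F_0\cup F_1$ or $t(s+1)\neq t(s)$. In particular, $0$ is a reset stage.

For $s\geq1$ we define a listing $\pi_s$ of $F_{t(s)}\cap[0,s)$. If $s$ is a reset stage, let $\pi_{s+1}$ be the increasing listing. Otherwise, there is a least $x<s$ in $F_{t(s)}$ such that $c(x,s)\neq t(s)$. Call it $d(s)$, and obtain $\pi_{s+1}$ from $\pi_s$ by moving $d(s)$ to the end. For $x<y$, let
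\[
u(x,y)=
\begin{cases}
t(x)&\text{if $[x,y)$ contains a reset stage,}\\
1&\text{if it does not and $\pi_x\prec\pi_y$,}\\
0&\text{otherwise.}
\end{cases}
\]

If there is a reset stage $s\geq x$, then $\lim_y u(x,y)=t(x)$. If there is none, then for all $s\geq x$ we have $t(s)=i$, and $\pi_s$ lists the same finite set $F$. Each $a\in F$ equals $d(s)$ only boundedly often, because $\lim_s c(a,s)=i$. So Lemma~\ref{lar} applies with $s_0=x$. In both cases $\lim_y u(x,y)$ exists, so $u$ is an instance of $\DD$.

Let $L$ be a solution to $u$. By Lemma~\ref{lar}, the second case above never occurs, so the reset stages are unbounded. As $t$ converges and $F_{1-i}$ is bounded, $F_i$ must be infinite. Moreover, $\lim_y u(x,y)=t(x)$ for all $x$, so $t$ is constant on $L$, necessarily with value $i$. Thus $F_{t(\min L)}$ is an infinite homogeneous set for $c$. In particular, $\LH\leq_{\mathrm W}^{\RCA}\DD$.

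Given an arbitrary stable coloring $c_0$, Player 2 first queries $c_0$ itself, and receives a limit-homogeneous set $\{l_0<l_1<\cdots\}$. All limits of the coloring $c(x,y)=c_0(l_x,l_y)$ are equal, so one more query yields an infinite homogeneous set $F$ for $c$. Then $\{l_x:x\in F\}$ is an infinite homogeneous set for $c_0$. The verification takes place in the structure generated by Player 1's moves, which satisfies $\RCA$ by the rules of the game.
\end{proof}

\end{document}
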